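\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\bn}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\title{\large\textbf{Local exact controllability to smooth trajectories for the\\ Navier-Stokes-Korteweg model by a localized force}}
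\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the compressible Navier-Stokes-Korteweg system in dimension $d\in\{1,2,3\}$ is locally exactly controllable to every smooth trajectory without vacuum, on the torus and in every smooth bounded domain with no-slip walls. The control is a force supported in an arbitrary open set, and the time is arbitrary. The same holds for controls on an arbitrary open part of the boundary. This extends a theorem of Tendani Soler, which concerns constant states on the torus with controls in both equations, and answers the two questions left open in that work. Along a general trajectory, the adjoint system may change from parabolic to parabolic/dispersive across an arbitrary closed set, on which its diffusion matrix has a Jordan block. Our main tool is a Carleman estimate valid across this set.
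\end{abstract}

{\scriptsize\tableofcontents}

\section{Introduction}
The density $\rho$ and the velocity $u$ of a viscous compressible fluid with internal capillarity obey the Navier-Stokes-Korteweg system
\begin{equation}\label{NSK}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)-\cA(\rho)u+\nabla(P(\rho))=\dv\mathcal K(\rho)+\rho(f_\star+f),
\end{cases}
\end{equation}
where the viscous and capillary forces are
\begin{gather*}
\cA(\rho)u=\dv\big(\mu(\rho)(\nabla u+{}^t\nabla u)\big)+\nabla(\nu(\rho)\dv u),\\
\dv\mathcal K(\rho)=\rho\nabla\Big(\dv(\kappa(\rho)\nabla\rho)-\tfrac12\kappa'(\rho)|\nabla\rho|^2\Big).
\end{gather*}
Here $P$ is the pressure law, $f_\star$ is a given smooth force, and $f$ is the control. The system describes liquid-vapour flows with diffuse interfaces \cite{DS}. The fluid occupies $\Omega$, which is either the torus $(\R/L\Z)^d$ or a smooth bounded connected open subset of $\R^d$. In the second case we impose
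\begin{equation}\label{BC}
u=0,\qquad\partial_n\rho=0\qquad\text{on }\partial\Omega .
\end{equation}
On the torus, all conditions on $\partial\Omega$ are void.

The only earlier controllability result for \eqref{NSK} that we know of is due to Tendani Soler \cite{TS}. It gives local exact controllability to a constant state on the torus, with one localized control in each equation. It also covers bounded domains when the whole boundary is controlled. Two questions are raised there: whether a control in the momentum equation is enough, and whether a part of the boundary is enough. We answer both positively, for all smooth targets.
\medskip

{\bf Main results.} Let $J\subset(0,\infty)$ be an open interval such that
\begin{enumerate}
\item[\bf(H1)] $\kappa$, $\mu$ and $2\mu+\nu$ are positive on $J$;
\item[\bf(H2)] $\mu$, $\nu$, $\kappa$ and $P$ belong to $\mathcal C^\infty(J)$.
\end{enumerate}
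A \emph{smooth trajectory} is a solution $(\rho_\star,u_\star)\in\mathcal C^\infty([0,T]\times\overline\Omega;J\times\R^d)$ of \eqref{NSK}--\eqref{BC} with $f=0$.

\begin{theo}\label{main}
Let $d\in\{1,2,3\}$ and $T>0$, let $k\geq1$ be an integer, and let $\omega\subset\Omega$ be a non-empty open set. Assume {\bf(H1)} and {\bf(H2)}, and let $(\rho_\star,u_\star)$ be a smooth trajectory. There exist $\varepsilon,C>0$ with the following property. If $(\rho_0,u_0)\in H^2(\Omega)\times H^1(\Omega)$ satisfies \eqref{BC} and
\begin{equation}\label{small}
\varepsilon_0:=\|(\rho_0,u_0)-(\rho_\star,u_\star)(0)\|_{H^2\times H^1}\leq\varepsilon,\qquad\int_\Omega\rho_0=\int_\Omega\rho_\star(0),
\end{equation}
then there are a force $f\in H^k_0((0,T)\times\omega)$ with $\|f\|_{H^k}\leq C\varepsilon_0$, and a solution of \eqref{NSK}--\eqref{BC}, such that
\begin{equation}\label{target}
(\rho,u)(0)=(\rho_0,u_0),\qquad(\rho,u)(T)=(\rho_\star,u_\star)(T).
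\end{equation}
The density takes its values in a compact subset of $J$, and
\begin{equation}\label{class}
(\rho,u)\in\mathcal C([0,T];H^2\times H^1)\cap L^2(0,T;H^3\times H^2)\cap H^1(0,T;H^1\times L^2).
\end{equation}
\end{theo}

\begin{rem}\label{remark}
The mass condition in \eqref{small} is necessary, since a force does not change the total mass. It can be dropped if one also controls the continuity equation (Theorem \ref{nonlinear}). For a constant target, the proof only needs $\mu,\nu\in\mathcal C^2$ and $P,\kappa\in\mathcal C^3$, so that \cite[Theorem 1.1]{TS} is a special case of Theorem \ref{nonlinear}. No monotonicity of $P$ is assumed, and smooth two-phase equilibria are admissible targets.
\end{rem}

\begin{coro}\label{boundary}
Let $\Omega$ be a bounded domain, $\Gamma$ a non-empty open subset of $\partial\Omega$, and $\Gamma_0\subset\Gamma$ a compact set, possibly empty. Let $d$, $T$ and $(\rho_\star,u_\star)$ be as in Theorem \ref{main}. There is $\varepsilon>0$ with the following property. If $(\rho_0,u_0)$ satisfies \eqref{BC} on $\partial\Omega\setminus\Gamma_0$ and is $\varepsilon$-close to $(\rho_\star,u_\star)(0)$ in $H^2\times H^1$, then \eqref{NSK} with $f=0$ has a solution in the class \eqref{class}, with values in $J\times\R^d$, which satisfies \eqref{target}, and \eqref{BC} on $\partial\Omega\setminus\Gamma$.
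\end{coro}

The controls in Corollary \ref{boundary} are the traces of $u$ and $\partial_n\rho$ on $\Gamma$. Neither statement involves the flow of $u_\star$. Without capillarity, transport obstructs controllability in small time \cite{Maity}, and the positive result \cite{EGG} requires the target flow to sweep the domain.

Let us describe the two difficulties. The adjoint of the linearized system contains two heat equations coupled through the matrix
\begin{equation}\label{matrix}
\begin{pmatrix}0&-\kappa(\rho_\star)\\ \rho_\star&(2\mu+\nu)(\rho_\star)/\rho_\star\end{pmatrix}.
\end{equation}
Its eigenvalues are real and distinct, double, or non-real, according to the sign of $(2\mu+\nu)^2-4\rho^3\kappa$ at $\rho=\rho_\star$. In \cite{TS} this sign is constant, and the matrix is put in Jordan form once and for all. For a general target the sign changes, even when $\mu$, $\nu$ and $\kappa$ are constant. The eigenvalues are then only H\"older continuous, with exponent $1/2$. The results on non-diagonalizable systems in \cite{FGT,LZ,CL,ALL} do not cover this situation, since their diffusion matrices are constant or depend only on time.

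We regularize the eigenvalues at a scale tied to the Carleman parameter, as is done for weakly hyperbolic equations in \cite{CJS}. We then add to an exponential weight of Fursikov-Imanuvilov type \cite{FI} a strongly convex term, concentrated where the eigenvalues cross. Weights adapted to rough coefficients also appear in \cite{KT}. The added term has a logarithmically large gradient. We can afford it because the gradient of the discriminant vanishes almost everywhere on the crossing set.

The second difficulty is that the heat equations come with no usable boundary conditions. We therefore use only interior Carleman estimates, with a weight that flattens at the boundary. They control the solution outside a thin boundary layer, and maximal regularity shows that this layer carries a negligible part of the solution. Absorbing boundary terms by regularity estimates with a weight depending only on time is an idea used for the Stokes system, see \cite{CG}.
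\medskip

{\bf Cauchy theory.} Local strong solutions of \eqref{NSK}--\eqref{BC} and maximal regularity for the linearized system are obtained in \cite{Kot,Saito}. We also need the adjoint problem in a space of negative order, so we give a short proof of the Hilbert space statement that we use.

{\bf Open problems.} Our results are local, and we do not know for which laws the smallness condition in \eqref{small} can be removed. We also leave open whether, in Corollary \ref{boundary}, one can keep $\partial_n\rho=0$ on $\Gamma$ and act on the velocity alone.
\medskip

\noindent{\bf Outline of the article.} Section \ref{secC} constructs the weights and states the Carleman estimate. Section \ref{secS} reduces the problem to a linear one and brings out the structure of the adjoint system. Section \ref{secO} proves an observability estimate, from which Section \ref{secL} derives the linear control result. The nonlinear problem is treated in Section \ref{secN}. The appendices prove the Carleman estimate and the maximal regularity.

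\begin{notation}
We write $\|\cdot\|$ for the $L^2$ norm in $(t,x)$, and $f\lesssim g$ for $f\leq Cg$. The symbol $\mathsf L(\cdot)$ stands for any linear combination of its arguments with coefficients in $\mathcal C^\infty([0,T]\times\overline\Omega)$. We fix an even function $\chi\in\mathcal C_c^\infty((-1,1);[0,1])$ equal to $1$ on $[-\frac12,\frac12]$.
\end{notation}

\section{A Carleman estimate for coupled heat equations}\label{secC}
Let $\beta$, $\delta$ and $b$ be smooth real functions on $[0,T]\times\overline\Omega$ with $\beta>0$, $b>0$ and $\delta<\beta^2$. For $Y=(y_1,\dots,y_m)$ we set
\begin{equation}\label{defL}
\mathbb LY=\Delta Y+\begin{pmatrix}\beta&1&0\\ \delta&\beta&0\\0&0&bI_{m-2}\end{pmatrix}\partial_tY+\mathsf L(Y,\nabla Y).
\end{equation}
The eigenvalues $\beta\pm\sqrt\delta$ and $b$ have positive real parts, so $\mathbb L$ is backward parabolic. Nothing is assumed on the set $\{\delta=0\}$.

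\subsection{Construction of the weight functions}
Let $M\geq100$, $0<\delta_0\leq M^{-2}$ and $0<T_0\leq\min(1,T)$. Given an open set $O\subset\Omega$, we call $\psi\in\mathcal C^\infty(\overline O)$ \emph{admissible} if $0\leq\psi\leq1/50$ and $\nabla\psi\neq0$ on $\overline O$, and
\begin{equation}\label{adm}
|\nabla\psi|\geq M^2|\nabla\delta|\quad\text{at the points of }[0,T_0]\times\overline O\text{ where }|\delta|\leq\delta_0 .
\end{equation}
For large $s$ we define, on $[0,T_0]\times O_s$ with $O_s=\{x\in O:F(x)>\sqrt{\log s}\}$,
\begin{equation}\label{weights}
F=s^{1+\psi}\psi^{10/9},\qquad h=\frac1{\sqrt M\,F},\qquad G=\int_0^\delta\chi\Big(\frac\tau{\delta_0}\Big)\arsinh\Big(\frac\tau h\Big)d\tau,\qquad\Phi=Fe^{MG}.
\end{equation}
For fixed $\delta$, the function $G$ is non-negative and non-decreasing in $F$. Moreover $G\leq\delta_0\arsinh(\delta_0\sqrt MF)\leq\delta_0\log F$, whence
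\begin{equation}\label{size}
F\leq\Phi\leq F^{1.01}\leq s^{1.04}.
\end{equation}
Given $t_c\in[0,T_0]$, the full weight is
\[
W=e^{\Phi-\theta},\qquad\theta(t)=s^{9/8}(t-t_c)^2 .
\]
Condition \eqref{adm} asks for a large gradient, whereas $\psi$ must stay small. The next lemma reconciles the two requirements.

\begin{lem}\label{geo}
Let $M\geq100$ and let $B\Subset\Omega$ be an open ball. There exist $\delta_0$, $T_0$, a continuous function $\Psi$ on $\overline\Omega$, and finitely many triples $(O_j,\psi_j,\eta_j)$, with $\psi_j$ admissible on $O_j$ and $\eta_j\in\mathcal C^\infty(\overline\Omega;[0,1])$, such that:
\begin{enumerate}
\item For $j\geq1$, $\eta_j\in\mathcal C_c^\infty(O_j)$ and $\psi_j>0$ on $\overline{O_j}$. The index $0$ occurs only for a bounded domain. In that case $O_0$ is a collar of $\partial\Omega$, $\psi_0$ is a constant multiple of $\dist(\cdot,\partial\Omega)$, $\eta_0=1$ near $\partial\Omega$, and $\supp\eta_0\subset O_0\cup\partial\Omega$.
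\item $\psi_j<\Psi$ on $\supp\nabla\eta_j$.
\item For each $x\in\Omega\setminus B$ there is an index $i$ such that $\eta_i=1$ near $x$ and $\psi_i(x)\geq\Psi(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\epsilon=1/250$ and $V=M^2|\nabla\delta(0,\cdot)|\one_{\{\delta(0,\cdot)=0\}}$. This function is bounded and upper semicontinuous. It vanishes almost everywhere, as does any gradient on a level set. If $|\nabla\psi_j|>V$ on $\overline{O_j}$, then compactness gives \eqref{adm} for small $\delta_0$ and $T_0$. It is therefore enough to obtain this strict inequality.

For a bounded domain, let $\psi_0=K\dist(\cdot,\partial\Omega)$ with $K>\sup V$. We take $K$ so large that $\psi_0$ is smooth on the closure of $O_0=\{x\in\Omega:\psi_0<2\epsilon\}$, and that $\Omega'=\{\psi_0>\epsilon/2\}$ is a smooth connected set containing $B$. We choose $\eta_0$ equal to $1$ on $\{\psi_0\leq\epsilon\}$. On the torus we put $\Omega'=\Omega$ and, for the formulas below, $\psi_0\equiv\epsilon$.

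The smooth functions $\alpha+M^2\chi(\delta/\alpha)(|\nabla\delta|^2+\alpha)^{1/2}$, taken at $t=0$, exceed $V$. They tend to $0$ in $L^4(\Omega)$ as $\alpha\to0^+$. Let $g$ be such a function plus a smooth non-negative function which vanishes on $\Omega'$ and equals $1/\dist(\cdot,\partial\Omega)$ near $\partial\Omega$. The metric $g^2|dx|^2$ is complete on $\Omega$. Let $d_g$ be its distance, $x_c$ the center of $B$, and
\[
\Psi_1=4\epsilon-d_g(x_c,\cdot),\qquad\Psi=\max\big(\Psi_1,\min(\psi_0,\epsilon)\big).
\]
Since $|\nabla\Psi_1|\leq g$ and $4>d$, Morrey's inequality gives $\Psi_1\geq3\epsilon$ on $\overline{\Omega'}$ when $\alpha$ is small. In particular Item 2 holds for $j=0$. As $\Psi_1\to-\infty$ at $\partial\Omega$, the set $\mathcal C=\{x\in\Omega\setminus B:\Psi_1(x)=\Psi(x)\}$ is compact. At a point outside $\mathcal C\cup B$ we have $\psi_0<\epsilon/2$ and $\Psi=\psi_0$, so Item 3 holds there with $i=0$.

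Let $x\in\mathcal C$. Following Calabi \cite{Cal}, we pick $x'\neq x$ close to $x$ on a minimizing geodesic from $x_c$ to $x$. The function $\tilde\psi=4\epsilon-d_g(x_c,x')-d_g(x',\cdot)$ is smooth near $x$ and satisfies
\[
\tilde\psi\leq\Psi_1,\qquad\tilde\psi(x)=\Psi(x)>0,\qquad|\nabla\tilde\psi(x)|=g(x)>V(x).
\]
On $O_x=B(x,\tau)$ put $\psi_x(y)=\tilde\psi(y)-|y-x|^2+\tau^2/8$, and let $\eta_x\in\mathcal C_c^\infty(O_x)$ equal $1$ on $B(x,\tau/2)$. For small $\tau$ we have $0<\psi_x\leq5\epsilon$ and $|\nabla\psi_x|>V$ on $\overline{O_x}$. Also $\psi_x<\Psi$ on $\supp\nabla\eta_x$, and $\psi_x(x)>\Psi(x)$. The open sets $B(x,\tau/2)\cap\{\psi_x>\Psi\}$ cover $\mathcal C$, and a finite subcover gives the triples with $j\geq1$.
\end{proof}

\subsection{The Carleman estimate}
\begin{theo}\label{carleman}
There is $M\geq100$, depending only on $\beta$, $\delta$ and $b$, with the following property. For all $\delta_0$, $T_0$ as above and every admissible $\psi$, there is $s_0$ such that
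\[
\|WY\|+\|W\nabla Y\|\leq\|W\mathbb LY\|
\]
for all $s\geq s_0$, $t_c\in[0,T_0]$ and $Y\in\mathcal C_c^\infty((0,T_0)\times O_s)$.
\end{theo}
The proof is in Appendix \ref{appC}. Since $M$ does not depend on $\psi$, Lemma \ref{geo} can be applied with this value of $M$.

\section{Strategy}\label{secS}
From now on, $y_\star=(\rho_\star,u_\star)$ is any element of $\mathcal C^\infty([0,T]\times\overline\Omega;J\times\R^d)$. It need not satisfy an equation or a boundary condition. We write $\mu_\star=\mu(\rho_\star)$, and likewise $\nu_\star$ and $\kappa_\star$. In non-conservative form, \eqref{NSK} reads $\partial_t(\rho,u)+\mathcal F(\rho,u)=(0,f_\star+f)$, with
\[
\mathcal F(\rho,u)=\Big(\dv(\rho u),\ u\cdot\nabla u+\rho^{-1}\big(\nabla(P(\rho))-\cA(\rho)u-\dv\mathcal K(\rho)\big)\Big).
\]
For the perturbation $y=(a,v)=(\rho,u)-y_\star$ we consider the problem
\begin{equation}\label{pert}
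\partial_ty+\mathcal F(y_\star+y)-\mathcal F(y_\star)=(g,f),\qquad v=0,\quad\partial_na=0\ \text{ on }\partial\Omega .
\end{equation}
We use the spaces
\[
\cH=H^1\times L^2,\qquad\cV=\{(a,v)\in H^2\times H^1:\partial_na=0,\ v=0\text{ on }\partial\Omega\},\qquad\cD=\cV\cap(H^3\times H^2),
\]
so that $\cV=[\cH,\cD]_{1/2}$. We also set $\cE(t_1,t_2)=\mathcal C([t_1,t_2];\cV)\cap L^2(t_1,t_2;\cD)\cap H^1(t_1,t_2;\cH)$, with the sum of the three norms. Theorem \ref{main} is contained in the following statement.

\begin{theo}\label{nonlinear}
Let $k\geq1$. There is $\varepsilon>0$ such that, for every $y_0=(a_0,v_0)\in\cV$ with $\|y_0\|_\cV\leq\varepsilon$, there are $(g,f)\in H_0^k((0,T)\times\omega)$ and a solution $y$ of \eqref{pert} with
\[
y(0)=y_0,\qquad y(T)=0,\qquad\|y\|_{\cE(0,T)}+\|(g,f)\|_{H^k}\lesssim\|y_0\|_\cV .
\]
If $u_\star\cdot n=0$ on $\partial\Omega$ and $\int_\Omega a_0=0$, one can take $g=0$.
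\end{theo}

The derivative of $\mathcal F$ at $y_\star(t)$ is
\begin{equation}\label{defA}
A(t)y=\Big(\dv(\rho_\star v+au_\star),\ -\rho_\star^{-1}\cA(\rho_\star)v-\nabla\dv(\kappa_\star\nabla a)+u_\star\cdot\nabla v+\mathsf L(v,a,\nabla a)\Big).
\end{equation}
We identify $\cH'$ with $(H^1)'\times L^2$ through the $L^2$ pairing, and put $\cD^\sharp=H^1\times(H^2\cap H_0^1)$. Integration by parts defines $A^\sharp(t)\in\mathcal L(\cD^\sharp,\cH')$ such that $\langle Ay,U\rangle=\langle y,A^\sharp U\rangle$ for $y\in\cD$ and $U\in\cD^\sharp$. Both operators depend smoothly on $t$. The next lemma is proved in Appendix \ref{appM}.

\begin{lem}\label{generator}
For each $t$, the operators $-A(t)$ and $-A^\sharp(t)$, with domains $\cD$ and $\cD^\sharp$, generate analytic semigroups on $\cH$ and $\cH'$.
\end{lem}

On a Hilbert space, a smooth family of analytic generators with a common domain has maximal $L^2$ regularity \cite{PS}. It also generates a parabolic evolution system \cite[Section 5.6]{Pazy}. Hence the Cauchy problems for $\partial_t+A$ and for the backward operator $-\partial_t+A^\sharp$ are well posed. Uniformly in $0\leq t_1\leq t\leq t_2\leq T$, we have
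\begin{align}
\|y\|_{\cE(t_1,t_2)}&\lesssim\|y(t_1)\|_\cV+\|\partial_ty+Ay\|_{L^2(\cH)},\label{MR}\\
\|y(t)\|_\cH+(t-t_1)\|y(t)\|_\cD&\lesssim\|y(t_1)\|_\cH&&\text{if }\partial_ty+Ay=0,\label{smooth}\\
\|U\|_{L^2(t_1,t_2;\cD^\sharp)}&\lesssim\|\partial_tU-A^\sharp U\|_{L^2(\cH')}&&\text{if }U(t_2)=0,\label{MRadj}\\
\|U(t)\|_{\cH'}+(t_2-t)\|U(t)\|_{\cD^\sharp}&\lesssim\|U(t_2)\|_{\cH'}&&\text{if }\partial_tU=A^\sharp U.\label{smoothadj}
\end{align}

Theorem \ref{nonlinear} will follow by iterating the next result, whose proof occupies Sections \ref{secO} and \ref{secL}.

\begin{theo}\label{linear}
Let $k\geq1$. There is $T_0\in(0,T]$ such that the following holds for all large $R$, with $\ell=R^{-1/42}$. For every interval $I=(t_1,t_1+9\ell)\subset(0,T_0)$ and every $y^1=(a^1,v^1)\in\cV$, there is $(g,f)\in H_0^k(I\times\omega)$ such that the solution of $\partial_ty+Ay=(g,f)$, $y(t_1)=y^1$, satisfies
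\[
\|y\|_{\cE(I)}+\|(g,f)\|_{H^k}\leq e^{8R}\|y^1\|_\cV,\qquad\|y(t_1+9\ell)\|_\cV\leq e^{-R}\|y^1\|_\cV .
\]
If $u_\star\cdot n=0$ on $\partial\Omega$ and $\int_\Omega a^1=0$, one can take $g=0$.
\end{theo}

\subsection{Structure of the adjoint system}
Let $U=(\sigma,z)$ solve $\partial_tU=A^\sharp U$ on $(t_1,t_2)$. By \eqref{defA}, in the sense of distributions in $(t_1,t_2)\times\Omega$,
\begin{equation}\label{adjoint}
\begin{cases}
\partial_t\sigma+u_\star\cdot\nabla\sigma-\dv(\kappa_\star\nabla\dv z)=\mathsf L(z,\nabla z),\\
\partial_tz+u_\star\cdot\nabla z+\cA(\rho_\star)(z/\rho_\star)+\rho_\star\nabla\sigma=\mathsf L(z).
\end{cases}
\end{equation}
As in \cite{EGG,TS}, we introduce $q=\dv z$. With variable coefficients the pair $(\sigma,q)$ no longer solves a closed system. So we add $\varpi_{ij}=\partial_iz_j-\partial_jz_i$, as is customary for the Lam\'e system \cite{AITY}.

The first-order terms of $\cA(\rho_\star)(z/\rho_\star)$ have the forms $X\cdot\nabla z$, $Xq$ and $\sum_iX_i\nabla z_i$, with smooth vector fields $X$. The last of these equals $X\cdot\nabla z+\mathsf L(\varpi)$. With $m_\star=\mu_\star/\rho_\star$ and $l_\star=(2\mu_\star+\nu_\star)/\rho_\star$, the second equation of \eqref{adjoint} therefore reads
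\[
\partial_tz+m_\star\Delta z+(l_\star-m_\star)\nabla q+\rho_\star\nabla\sigma=X\cdot\nabla z+\mathsf L(z,q,\varpi).
\]
We take its divergence and its curl, and use $\Delta z_j=\partial_jq+\sum_i\partial_i\varpi_{ij}$. Together with the first equation of \eqref{adjoint}, this shows that the four expressions
\[
\partial_t\sigma-\kappa_\star\Delta q,\qquad\partial_tq+\rho_\star\Delta\sigma+l_\star\Delta q,\qquad\partial_t\varpi+m_\star\Delta\varpi,\qquad\partial_tz+m_\star\Delta z
\]
are linear combinations of $(\sigma,q,\varpi,z)$ and of its first spatial derivatives. The first two are coupled by the matrix \eqref{matrix}. Set
\[
\beta=\frac{l_\star}{2\rho_\star\kappa_\star},\qquad\delta=\beta^2-\frac1{\rho_\star\kappa_\star},\qquad b=\frac1{m_\star},\qquad Y=\Big(\sigma,\ \beta\sigma+\frac q{\rho_\star},\ \varpi,\ z\Big).
\]
Up to lower order terms, $\Delta\sigma=-2\beta\partial_t\sigma-\rho_\star^{-1}\partial_tq$ and $\Delta q=\kappa_\star^{-1}\partial_t\sigma$. Hence
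\begin{equation}\label{LY}
\mathbb LY=0
\end{equation}
for an operator of the form \eqref{defL}. By {\bf(H1)}, its coefficients satisfy the assumptions of Section \ref{secC}. Note also that $\|Y\|_{H^1(\Omega)}\lesssim\|U\|_{\cD^\sharp}$.

By interior regularity for parabolic systems \cite{Eid}, $Y$ is smooth in $(t_1,t_2)\times\Omega$. Combined with \eqref{smoothadj}, the interior estimates give, for each $j$, each $B_1\Subset\Omega$ and all small $\ell$,
\begin{equation}\label{interior}
\|U\|_{H^j((t_1+\ell,t_2-\ell)\times B_1)}\leq\ell^{-C_j}\|U(t_2)\|_{\cH'} .
\end{equation}

\section{Observability of the adjoint system}\label{secO}
Fix balls $B\Subset B_1\Subset\omega$. Take $M$ from Theorem \ref{carleman}, and then $\delta_0$, $T_0$ and $(O_j,\psi_j,\eta_j)$ from Lemma \ref{geo}. For large $s$ we set
\[
R=s^{21/20},\qquad\ell=s^{-1/40}=R^{-1/42}.
\]
Let $[t_1,t_2]=[t_c-4\ell,t_c+4\ell]\subset[0,T_0]$ and $Q=(t_c-2\ell,t_c+2\ell)\times B$. In this section and the next, constants do not depend on $s$, $t_c$ or $U$.

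\begin{lem}\label{obs}
For large $s$, every solution of $\partial_tU=A^\sharp U$ with $U(t_2)\in\cH'$ satisfies
\[
\|U(t_1)\|_{\cH'}\leq e^{2R}\|U\|_{H^2(Q)}+e^{-4R}\|U(t_2)\|_{\cH'} .
\]
\end{lem}

\begin{proof}
We normalize $\|U(t_2)\|_{\cH'}=1$ and put
\[
\chi_s(t)=\chi\Big(\frac{t-t_c}{2\ell}\Big),\qquad w=\chi_se^{-\theta},\qquad\mathcal X=\|wU\|_{L^2(\cH')}+e^{-5R},\qquad\mathcal Y=|Y|+|\nabla Y| .
\]
On $\supp\chi_s'$ we have $\theta\geq s^{43/40}$, which is much larger than $R=s^{42/40}$. Applying \eqref{MRadj} to $wU$ and using \eqref{smoothadj}, we get
\begin{equation}\label{freq}
\|w\mathcal Y\|\lesssim\|wU\|_{L^2(\cD^\sharp)}\lesssim\|w'U\|_{L^2(\cH')}\lesssim s^{9/8}\mathcal X .
\end{equation}

\noindent\textit{\underline{Step 1: Patching the Carleman estimates.}} Let $F_j$ and $\Phi_j$ be the weights \eqref{weights} associated with $\psi_j$. Put $\tilde\eta_j=\eta_j$ for $j\geq1$, and
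\[
\tilde\eta_0=\eta_0\Big(1-\chi\Big(\frac{F_0}{4\sqrt{\log s}}\Big)\Big).
\]
For large $s$, each $\tilde\eta_j$ has compact support in $(O_j)_s$. Where the second factor of $\tilde\eta_0$ varies, we have $e^{\Phi_0}\leq s$ by \eqref{size}, and $\psi_0\geq1/s$. Its derivatives of order at most two are thus $O(s^2)$.

Let $O_j'$ be the interior of $\{\tilde\eta_j=1\}$, and $I_j=\|\one_{O_j'}we^{\Phi_j}\mathcal Y\|$. We apply Theorem \ref{carleman} to $\chi_s\tilde\eta_jY$. By \eqref{LY}, only commutators with the cut-off functions appear on the right-hand side, so
\[
I_j\lesssim\|\tilde\eta_j\chi_s'e^{\Phi_j-\theta}Y\|+\|\one_{\supp\nabla\eta_j}we^{\Phi_j}\mathcal Y\|+s^3\|w\mathcal Y\| .
\]
The first term is at most $e^{-5R}$, by \eqref{size} and \eqref{smoothadj}. In the second term, the points of $B$ contribute at most $Ce^{s^{1.04}}\|U\|_{H^2(Q)}$.

Let $x\in\supp\nabla\eta_j\setminus B$. Lemma \ref{geo} gives an index $i$ with $\eta_i=1$ near $x$ and $\psi_i(x)\geq\psi_j(x)+c$, where $c>0$ is uniform. Then $x\in O_i'$ and $F_i\geq s^cF_j$. Since $G$ is non-decreasing in $F$, we get $\Phi_i\geq s^c\Phi_j\geq\Phi_j+s^c-1$. These points therefore contribute $o(1)\sum_iI_i$. Summing over $j$ and using \eqref{freq}, we find
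\begin{equation}\label{patch}
\sum_jI_j\leq e^R\|U\|_{H^2(Q)}+s^5\mathcal X .
\end{equation}

\noindent\textit{\underline{Step 2: Away from the boundary.}} Let $\Omega_s=\{x\in\Omega:\dist(x,\partial\Omega)<s^{-7/8}\}$, which is empty on the torus. For $x\notin\Omega_s\cup B$, the index $i$ of Lemma \ref{geo} satisfies $\psi_i(x)\geq cs^{-7/8}$. Hence $\Phi_i\geq F_i\geq cs^{1/36}$ and $x\in O_i'$. By \eqref{patch},
\begin{equation}\label{bulk}
\|w\one_{\Omega\setminus\Omega_s}U\|_{L^2(\cH')}\lesssim\|U\|_{H^2(Q)}+e^{-cs^{1/36}}\sum_jI_j\lesssim e^R\|U\|_{H^2(Q)}+o(1)\mathcal X .
\end{equation}

\noindent\textit{\underline{Step 3: The boundary layer.}} The trace inequality on the surfaces parallel to $\partial\Omega$ gives
\[
\|\phi\|^2_{L^2(\Omega_s)}\lesssim s^{-7/8}\|\phi\|_{L^2}\|\phi\|_{H^1}\qquad(\phi\in H^1(\Omega)).
\]
We use it for a test function and for $\sigma$, and recall that $\|\sigma\|_{L^2}^2\leq\|\sigma\|_{(H^1)'}\|\sigma\|_{H^1}$. This yields
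\[
\|\one_{\Omega_s}\sigma\|_{(H^1)'}\lesssim s^{-7/16}\|\sigma\|_{L^2(\Omega_s)}\lesssim s^{-7/8}\|\sigma\|_{(H^1)'}^{1/4}\|\sigma\|_{H^1}^{3/4}.
\]
Since $z$ vanishes on $\partial\Omega$, Poincar\'e's inequality gives
\[
\|z\|_{L^2(\Omega_s)}\lesssim s^{-7/8}\|z\|_{H^1}\lesssim s^{-7/8}\|z\|_{L^2}^{1/4}\|z\|_{H^2}^{3/4}.
\]
By H\"older's inequality in time and \eqref{freq},
\begin{equation}\label{layer}
\|w\one_{\Omega_s}U\|_{L^2(\cH')}\lesssim s^{-\frac78+\frac34\cdot\frac98}\mathcal X=s^{-1/32}\mathcal X .
\end{equation}

\noindent\textit{\underline{Step 4: Conclusion.}} Adding \eqref{bulk} and \eqref{layer}, we obtain $\mathcal X\lesssim e^R\|U\|_{H^2(Q)}+e^{-5R}$. By \eqref{smoothadj}, $\|U(t_1)\|_{\cH'}\lesssim\|U(t)\|_{\cH'}$ for $t\in[t_1,t_2]$. Also $w\geq1/e$ for $|t-t_c|\leq s^{-9/16}$. Hence $\|U(t_1)\|_{\cH'}\leq s\mathcal X$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{linear}}\label{secL}
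We keep the notation of Section \ref{secO}. Let $Q_1=(t_1,t_2)\times B_1$, and let $H^{-k}(Q_1)$ be the dual of $H_0^k(Q_1)$.
\smallskip

\noindent\textit{\underline{Step 1: Observation in a weak norm.}} Take a cut-off function $\varsigma$ equal to $1$ on $Q$ and supported in $(t_1+\ell,t_2-\ell)\times B_1$, with derivatives of order $j$ bounded by $C_j\ell^{-j}$. Let $\phi$ be $U$ or $z$. Interpolation and \eqref{interior} give
\[
\|\phi\|_{H^4(Q)}\leq\|\varsigma\phi\|_{H^{-k}(\R^{1+d})}^{1/2}\|\varsigma\phi\|_{H^{k+8}(\R^{1+d})}^{1/2}\leq\ell^{-C}\|\phi\|_{H^{-k}(Q_1)}^{1/2}\|U(t_2)\|_{\cH'}^{1/2},
\]
and therefore
\begin{equation}\label{weak}
\|\phi\|_{H^4(Q)}\leq\ell^{-2C}e^{9R/2}\|\phi\|_{H^{-k}(Q_1)}+e^{-9R/2}\|U(t_2)\|_{\cH'} .
\end{equation}
With Lemma \ref{obs}, we get for large $R$
\begin{equation}\label{obs1}
\|U(t_1)\|_{\cH'}\leq e^{7R}\|U\|_{H^{-k}(Q_1)}+e^{-2R}\|U(t_2)\|_{\cH'} .
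\end{equation}

\noindent\textit{\underline{Step 2: Observation of $z$ alone.}} Assume $u_\star\cdot n=0$ on $\partial\Omega$. Then $\langle Ay,(1,0)\rangle=0$ for all $y\in\cD$, so the constant $(1,0)$ solves the adjoint problem. Let $c$ be the mean of $\sigma$ over $Q$. By \eqref{smoothadj}, $|c|\lesssim\ell^{-1}\|U(t_2)\|_{\cH'}$.

The second equation of \eqref{adjoint} expresses $\nabla\sigma$ through derivatives of $z$ of order at most two. The first equation then expresses $\partial_t\sigma$ through derivatives of $z$ of order at most three. The Poincar\'e constant of the cylinder $Q$ is bounded independently of $\ell$, so $\|\sigma-c\|_{H^2(Q)}\lesssim\|z\|_{H^4(Q)}$. We apply Lemma \ref{obs} to $U-(c,0)$, and \eqref{weak} to $z$:
\begin{equation}\label{obs2}
\|U(t_1)-(c,0)\|_{\cH'}\leq e^{7R}\|z\|_{H^{-k}(Q_1)}+e^{-2R}\|U(t_2)\|_{\cH'} .
\end{equation}

\noindent\textit{\underline{Step 3: Duality.}} By \eqref{obs1}, the linear form $(U|_{Q_1},U(t_2))\mapsto\langle y^1,U(t_1)\rangle$ is bounded by $\|y^1\|_\cH$ times the right-hand side of \eqref{obs1}. The Hahn-Banach theorem provides $(g,f)\in H_0^k(Q_1)$ and $y^2\in\cH$ with
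\[
\|(g,f)\|_{H^k}\leq e^{7R}\|y^1\|_\cH,\qquad\|y^2\|_\cH\leq e^{-2R}\|y^1\|_\cH,
\]
such that, for all adjoint solutions,
\[
\langle y^1,U(t_1)\rangle+\int_{t_1}^{t_2}\langle(g,f),U\rangle\,dt=\langle y^2,U(t_2)\rangle .
\]
This identity means that the solution $y$ with datum $y^1$ and control $(g,f)$ satisfies $y(t_2)=y^2$. If $\int_\Omega a^1=0$, then $\langle y^1,(c,0)\rangle=0$. In that case, when $u_\star\cdot n=0$, we can use \eqref{obs2} instead of \eqref{obs1}, which gives $g=0$.

We let the system evolve freely on $(t_2,t_2+\ell)$. The two estimates of the theorem follow from \eqref{MR} and \eqref{smooth} for large $R$.\qed

\section{Proof of Theorem \ref{nonlinear} and of Corollary \ref{boundary}}\label{secN}
Equation \eqref{pert} reads $\partial_ty+Ay=\mathcal R(y)+(g,f)$, where $\mathcal R(y)=Ay-\mathcal F(y_\star+y)+\mathcal F(y_\star)$.

\begin{lem}\label{quad}
Let $y$ and $\tilde y$ be small for the norm of $\cE(I)$, with $I\subset(0,T)$. They need not satisfy the boundary conditions. Then, uniformly in $I$,
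\[
\|\mathcal R(y)-\mathcal R(\tilde y)\|_{L^2(I;\cH)}\lesssim\big(\|y\|_{\cE(I)}+\|\tilde y\|_{\cE(I)}\big)\|y-\tilde y\|_{\cE(I)} .
\]
\end{lem}

\begin{proof}
The first component of $\mathcal R(y)$ is $-\dv(av)$, and $\|av\|_{L^2(H^2)}\lesssim\|a\|_{L^\infty(H^2)}\|v\|_{L^2(H^2)}$. By Taylor's formula, the second component is a finite sum of terms $c(t,x,a)\Pi$. Here $c$ is bounded and Lipschitz in $a$ for small $a$, and $\Pi$ is a product of one of the following types:
\[
a\cdot(a,\nabla a,\nabla^2a,\nabla^3a,\nabla v,\nabla^2v),\qquad\nabla a\cdot(\nabla a,\nabla^2a,\nabla v),\qquad v\cdot\nabla v,\qquad(\nabla a)^3 .
\]
Since $d\leq3$, the norm of $\cE$ controls $a$ in $L^\infty(L^\infty)$, $(\nabla a,v)$ in $L^\infty(L^6)$, $(\nabla^2a,\nabla v)$ in $L^2(L^6)$, and $(\nabla^3a,\nabla^2v)$ in $L^2(L^2)$. Each $\Pi$ is thus a bounded bilinear or trilinear expression with values in $L^2(L^2)$. The estimate follows.
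\end{proof}

If $y_\star$ is constant, the functions $c$ involve at most one derivative of $\mu$ and $\nu$, and at most two derivatives of $P$ and $\kappa$. The operator $A$ then has constant coefficients. This justifies the regularity claimed in Remark \ref{remark}.

\begin{proof}[Proof of Theorem \ref{nonlinear}]
We iterate on shrinking intervals, in the spirit of \cite{LR,LTT,ACU}. Let
\[
R_j=\Big(\frac{21}{20}\Big)^jR_0,\qquad\tau_0=0,\qquad\tau_{j+1}=\tau_j+9R_j^{-1/42},
\]
with $R_0$ so large that $\tau_\infty=\lim\tau_j\leq T_0$. Put $\varepsilon=e^{-18R_0}$ and $\vartheta=\|y_0\|_\cV/\varepsilon\leq1$.

Suppose that $y$ has been constructed up to time $\tau_j$, with $\|y(\tau_j)\|_\cV\leq\vartheta e^{-18R_j}$. On $I_j=(\tau_j,\tau_{j+1})$, Theorem \ref{linear} gives a control $(g_j,f_j)$ and a solution $\hat y$ of the linear system starting from $y(\tau_j)$, with
\[
\|\hat y\|_{\cE(I_j)}+\|(g_j,f_j)\|_{H^k}\leq\vartheta e^{-10R_j},\qquad\|\hat y(\tau_{j+1})\|_\cV\leq\vartheta e^{-19R_j}.
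\]
Let $\mathcal S$ be the solution operator of $\partial_t+A$ on $I_j$ with zero initial datum. By \eqref{MR} and Lemma \ref{quad}, if $R_0$ is large, the map $y\mapsto\hat y+\mathcal S\mathcal R(y)$ is a contraction of the ball of radius $2\vartheta e^{-10R_j}$ in $\cE(I_j)$. Its fixed point solves \eqref{pert} with the control $(g_j,f_j)$, and $\|y-\hat y\|_{\cE(I_j)}\lesssim\vartheta e^{-20R_j}$. Hence
\[
\|y(\tau_{j+1})\|_\cV\leq2\vartheta e^{-19R_j}\leq\vartheta e^{-18R_{j+1}},
\]
and the induction continues.

If $u_\star\cdot n=0$ and $g_j=0$, the first equation of \eqref{pert} conserves $\int_\Omega a$. So, when $\int_\Omega a_0=0$, we can take $g_j=0$ at every step.

The norms of the pieces are summable. They glue into $y\in\cE(0,\tau_\infty)$ with $y(\tau_\infty)=0$, and into a control in $H_0^k((0,\tau_\infty)\times\omega)$, both of norm $O(\vartheta)$. We extend them by zero to $(0,T)$. Finally, $\|a\|_{L^\infty}$ is small, so $\rho_\star+a$ stays in a compact subset of $J$.
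\end{proof}

\begin{proof}[Proof of Corollary \ref{boundary}]
We push $\partial\Omega$ slightly outwards within a compact part of $\Gamma$. This gives a smooth domain $\widetilde\Omega\supset\Omega$ for which $\omega=\widetilde\Omega\setminus\overline\Omega$ is non-empty. We extend $y_\star$ smoothly to $\widetilde\Omega$, with density in $J$. We also extend $(\rho_0,u_0)-y_\star(0)$ to a small $y^0\in H^2(\R^d)\times H^1(\R^d)$.

Choose $\varsigma\in\mathcal C_c^\infty(\R^d)$ with $\partial_n\varsigma=0$ on $\partial\Omega$, equal to $0$ near $\partial\Omega\setminus\Gamma$, and equal to $1$ near $\Gamma_0$ and near the closure of $\partial\widetilde\Omega\setminus\partial\Omega$. Then $(1-\varsigma)y^0$ belongs to the space $\cV$ of $\widetilde\Omega$. The function $y^\flat(t)=\chi(2t/T)\,\varsigma\,e^{t\Delta}y^0$ is small for the norm of $\cE$. It vanishes at $t=T/2$ and near $\partial\Omega\setminus\Gamma$.

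By \eqref{MR} and Lemma \ref{quad} in $\widetilde\Omega$, there is a small $\tilde y\in\cE(0,T/2)$ such that
\[
\partial_t\tilde y+A\tilde y=\mathcal R(\tilde y+y^\flat)-(\partial_t+A)y^\flat,\qquad\tilde y(0)=(1-\varsigma)y^0 .
\]
Thus $y=\tilde y+y^\flat$ solves the equation in \eqref{pert} with no control, starts from $y^0$, and is small in $\cV$ at time $T/2$. On $(T/2,T)$ we drive it to zero by Theorem \ref{nonlinear} in $\widetilde\Omega$, with both controls supported in $\omega$. The restriction of $y_\star+y$ to $\Omega$ is the required solution.
\end{proof}

\appendix
\section{Proof of the Carleman estimate}\label{appC}
The dependence of the constants matters here. The constants $c$ and $C$, and those implied by $\lesssim$ and $O(\cdot)$, depend only on $\beta$, $\delta$ and $b$. Constants $C'$ may also depend on $M$, $\delta_0$ and $\psi$. The symbol $o(\cdot)$ refers to $s\to\infty$ with these three data fixed, and is uniform on $(0,T_0)\times O_s$. All estimates are stated for $s$ large. We set
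\begin{gather*}
\Theta=\log\Phi,\qquad\bn=\nabla\log F=\Big(\log s+\frac{10}{9\psi}\Big)\nabla\psi,\qquad\Lambda=|\bn|,\\
\varrho=\sqrt{\delta^2+h^2},\qquad\xi=\varrho^{-1/2}\nabla\delta .
\end{gather*}
Both $\Phi$ and $\Lambda$ tend to infinity uniformly, $h$ tends to $0$, and
\begin{equation}\label{basic}
\log s\leq C'\Lambda,\qquad\varrho^{-1}\leq\sqrt M\,\Phi,\qquad|\xi|^2\leq C'\Phi .
\end{equation}
Below, $\partial$ denotes any derivative in $(t,x)$. On functions of $(\delta,h)$ we write $D=-h\partial_h$, which is the derivative with respect to $\log F$.

\begin{lem}\label{weightlemma}
We have
\begin{gather}
|\nabla\Theta-\bn|\leq3\Lambda/M,\qquad|\nabla\Lambda|\lesssim\Lambda^2,\qquad|\theta'|+|\theta''|=o(\Phi^2\Lambda^2),\label{w1}\\
|\partial^j\Theta|\leq C'(\Lambda^j+\Phi^{j-1}),\qquad|\partial^j\Phi|\leq C'(\Phi\Lambda)^j\qquad(j=1,2,3),\label{w2}\\
\nabla^2\Phi\geq\Phi\Big(\tfrac1{10}\,\bn\otimes\bn+M\,\xi\otimes\xi-CM^{-1}\Lambda^2I\Big),\label{w3}\\
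|\Delta^2\Phi|\leq CM^{3/2}\Phi^2|\xi|^4+o(\Phi^3\Lambda^4).\label{w4}
\end{gather}
\end{lem}

\begin{proof}
We have $|\nabla^j\log F|\leq C'\Lambda^j$. More precisely,
\[
\nabla^2\log F=-\tfrac{10}9\psi^{-2}\nabla\psi\otimes\nabla\psi+o(\Lambda^2).
\]
The first term on the right lies between $-\frac9{10}\bn\otimes\bn$ and $0$. In particular $|\nabla\Lambda|\lesssim\Lambda^2$. Since $\psi\leq(F/s)^{9/10}$, we have $C'\Phi\Lambda\geq F/\psi\geq s^{9/10}$, which gives the bound on $\theta$.

The derivatives $\partial_\delta$ and $D$ of $\arsinh(\delta/h)$ are $1/\varrho$ and $\delta/\varrho$. These are smooth homogeneous functions of $(\delta,h)\neq0$. Derivatives of $\chi(\delta/\delta_0)$ are supported where $\varrho\geq\delta_0/2$. Hence, for $1\leq i,j\leq4$ and $0\leq j'\leq4$,
\begin{gather*}
0\leq DG\leq\delta_0,\qquad|D^jG|\lesssim\delta_0,\qquad|\partial_\delta G|\leq2\log s\,\one_{|\delta|\leq\delta_0},\qquad|D\partial_\delta G|\leq1,\\
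|\partial_\delta^2G-\varrho^{-1}|\leq C'\Lambda,\qquad|D^{j'}\partial_\delta^iG|\leq C\varrho^{1-i}+C'\Lambda .
\end{gather*}
Now $\nabla\Theta=(1+M\,DG)\bn+M\partial_\delta G\,\nabla\delta$. We have $M\delta_0\leq1/M$. By \eqref{adm}, the last term is at most $2M^{-1}\log s\,|\nabla\psi|\leq2\Lambda/M$. This proves \eqref{w1}.

Differentiating again,
\begin{align*}
\nabla^2\Theta={}&(1+M\,DG)\nabla^2\log F+M\,D^2G\,\bn\otimes\bn+M\,D\partial_\delta G\,(\bn\otimes\nabla\delta+\nabla\delta\otimes\bn)\\
&+M\partial_\delta G\,\nabla^2\delta+M\partial_\delta^2G\,\nabla\delta\otimes\nabla\delta\\
={}&\nabla^2\log F+M\xi\otimes\xi+O(\Lambda^2/M)+o(\Lambda^2).
\end{align*}
Since $\nabla^2\Phi=\Phi(\nabla\Theta\otimes\nabla\Theta+\nabla^2\Theta)$, we obtain \eqref{w3}.

Expand $\partial^j\Theta$ by the chain rule, for $j\leq4$. A term in which $G$ is not differentiated in $\delta$ is bounded by $C'\Lambda^j$. A term in which $G$ is differentiated $i\geq1$ times in $\delta$ is bounded by $C'(\Phi^{i-1}+\Lambda)\Lambda^{j-i}$, by \eqref{basic}. This gives \eqref{w2}. Finally,
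\[
|\Delta^2\Phi|\lesssim\Phi\big(|\nabla^4\Theta|+|\nabla\Theta||\nabla^3\Theta|+|\nabla^2\Theta|^2+|\nabla\Theta|^4\big).
\]
In $\nabla^4\Theta$, the term with $i=4$ is at most $CM\varrho^{-3}|\nabla\delta|^4+C'\Lambda\leq CM^{3/2}\Phi|\xi|^4+C'\Lambda$. All the other terms in the parentheses are at most $C'(\Lambda^4+\Phi^2\Lambda)=o(\Phi^2\Lambda^4)$. This proves \eqref{w4}.
\end{proof}

We regularize the square root of $\delta$ by
\[
r=\big(1-\chi(\delta/h)\big)\sqrt\delta,\qquad\text{where }\sqrt\delta=i\sqrt{-\delta}\text{ for }\delta<0 .
\]

\begin{lem}\label{root}
We have $|r|\leq C$, $\Re(\beta\pm r)\geq c$ and $|r^2-\delta|\leq2M^{-1/2}\Phi^{-1}$. Moreover, for $X\in\mathbb C^d$,
\begin{equation}\label{rbounds}
\begin{gathered}
|\nabla r\cdot X|\leq C|\xi\cdot X|+o(\Lambda)|X|,\qquad|\partial_tr|\leq C'\Phi^{1/2},\\
|\Delta r|\leq CM^{1/4}\Phi^{1/2}|\xi|^2+o(\Phi\Lambda^2).
\end{gathered}
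\end{equation}
\end{lem}

\begin{proof}
The first two bounds follow from $\beta>0$ and $\delta<\beta^2$. Next, $|r^2-\delta|\leq h\one_{|\delta|\leq h}$. On $\{|\delta|\leq h\}$ we have $G\leq\delta_0$, so $\Phi\leq2F$. This gives the third bound.

By homogeneity, $|D^j\partial_\delta^ir|\lesssim\varrho^{1/2-i}$, and $|Dr|\lesssim h^{1/2}=o(1)$. The bounds on the first derivatives follow from \eqref{basic} and from
\[
\nabla r=\partial_\delta r\,\nabla\delta+Dr\,\bn,\qquad\partial_tr=\partial_\delta r\,\partial_t\delta .
\]
In $\Delta r$, the term $\partial_\delta^2r\,|\nabla\delta|^2$ is at most $C\varrho^{-1/2}|\xi|^2$. The other terms are at most $C'(\Phi^{1/2}\Lambda+\Lambda^2)$.
\end{proof}

For $\iota\in\{0,1\}$ we put $W_\iota=W\Phi^{-\iota/2}$ and
\begin{align*}
E_\iota(y)^2&=\iint W_\iota^2\big(\Phi^{-1}|\partial_ty|^2+\Phi\Lambda^2|\nabla y|^2+\Phi^3\Lambda^4|y|^2\big),\\
N_\iota(y)^2&=\iint W_\iota^2\big(\Phi|\xi\cdot\nabla y|^2+M\Phi^2|\xi|^4|y|^2\big).
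\end{align*}

\begin{lem}\label{scalar}
Let $\gamma$ be $\beta+r$, $\beta-r$ or $b$, and let $P_\gamma=\Delta+\gamma\partial_t$. If $M\geq C$, then every complex-valued $y\in\mathcal C_c^\infty((0,T_0)\times O_s)$ satisfies
\[
E_\iota(y)+\sqrt M\,N_\iota(y)\lesssim\|W_\iota P_\gamma y\|\qquad(\iota=0,1).
\]
\end{lem}

\begin{proof}
The function $\gamma$ is bounded, has real part at least $c$, and satisfies \eqref{rbounds} in place of $r$. In Steps 1 to 3 we write $E=E_0(y)$, $N=N_0(y)$ and $w=Wy$.
\smallskip

\noindent\textit{\underline{Step 1: An energy estimate.}} Let $\tau=\Phi\Lambda$. By \eqref{w1} and \eqref{w2},
\[
|\nabla W_1|\lesssim\tau W_1,\qquad|\partial_tW_1|\lesssim\tau^2W_1,\qquad|\nabla\tau|\lesssim\tau^2 .
\]
We multiply $P_\gamma y$ by $W_1^2\partial_t\bar y$, take the real part, and integrate the Laplacian by parts. No derivative of $\gamma$ occurs, and we get
\[
\|W_1\partial_ty\|\lesssim\|W_1P_\gamma y\|+\|W_1\tau\nabla y\| .
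\]
Another integration by parts gives
\[
\|W_1\tau\nabla y\|^2\lesssim\|W_1\tau^2y\|\big(\|W_1\Delta y\|+\|W_1\tau\nabla y\|\big).
\]
Since $|\Delta y|\lesssim|P_\gamma y|+|\partial_ty|$, these two inequalities yield
\begin{equation}\label{energy}
E^2\lesssim\|WP_\gamma y\|^2+\iint\Phi^3\Lambda^4|w|^2 .
\end{equation}

\noindent\textit{\underline{Step 2: A Hardy inequality.}} Let $p=(\Phi/\varrho)^{1/2}$ and $X=p\nabla\delta=\Phi^{1/2}\xi$. We have $WX\cdot\nabla y=X\cdot\nabla w-(X\cdot\nabla\Phi)w$. Expanding the square and integrating the cross term by parts,
\[
\iint W^2|X\cdot\nabla y|^2\geq\iint\Big((X\cdot\nabla\Phi)^2+\dv\big((X\cdot\nabla\Phi)X\big)\Big)|w|^2 .
\]
With $p_1=2\nabla p\cdot\nabla\delta+p\Delta\delta$, the factor of $|w|^2$ equals
\[
(X\cdot\nabla\Phi)^2+p_1X\cdot\nabla\Phi+\nabla^2\Phi(X,X)+p^2\nabla^2\delta(\nabla\delta,\nabla\Phi).
\]
Since $|\nabla p|\lesssim p(\Lambda+|\nabla\delta|/\varrho)$, the sum of the first two terms is at least
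\[
-p_1^2/4\geq-Cp^2(|\xi|^4+\Lambda^2)\geq-C\sqrt M\,\Phi^2(|\xi|^4+\Lambda^2).
\]
By \eqref{w3}, the third term is at least $\Phi^2(\frac34M|\xi|^4-C\Lambda^4)$. The fourth is bounded in modulus by $C'\Phi^3\Lambda$. For $M\geq C$, the factor of $|w|^2$ is therefore at least $\frac12M\Phi^2|\xi|^4-o(\Phi^3\Lambda^4)$. It follows that
\begin{equation}\label{hardy}
N^2\leq3\iint W^2\Phi|\xi\cdot\nabla y|^2+o(E^2).
\end{equation}

\noindent\textit{\underline{Step 3: The commutator.}} We follow the classical method of \cite[Chapter 28]{Hor}. Let $\varphi=\Phi-\theta$, $Z_j=\partial_j-\partial_j\Phi$ and $Z_t=\partial_t-\partial_t\varphi$. Then $Z_jw=W\partial_jy$ and $Z_tw=W\partial_ty$. Hence $WP_\gamma y=(P_1+P_2)w$, with $P_1=\sum_jZ_j^2$ and $P_2=\gamma Z_t$. Subtracting $\|(P_1+P_2)^*w\|^2$, we get
\begin{equation}\label{comm}
\|WP_\gamma y\|^2\geq\langle[P_1^*,P_1]w,w\rangle+2\Re\langle[P_1^*,P_2]w,w\rangle+\langle[P_2^*,P_2]w,w\rangle .
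\end{equation}

\textit{First term.} The symmetric and antisymmetric parts of $P_1$ are $\Delta+|\nabla\Phi|^2$ and $-2\nabla\Phi\cdot\nabla-\Delta\Phi$. Computing their commutator gives
\[
\langle[P_1^*,P_1]w,w\rangle=\iint8\nabla^2\Phi(\nabla w,\nabla\bar w)+8\nabla^2\Phi(\nabla\Phi,\nabla\Phi)|w|^2-2\Delta^2\Phi\,|w|^2 .
\]
We insert \eqref{w3} and \eqref{w4}. We use $\bn\cdot\nabla\Phi\geq\Phi\Lambda^2/2$ and
\[
W^2|\xi\cdot\nabla y|^2\leq2|\xi\cdot\nabla w|^2+2|\xi\cdot\nabla\Phi|^2|w|^2 .
\]
Together with \eqref{hardy}, this gives
\begin{equation}\label{c1}
\langle[P_1^*,P_1]w,w\rangle\geq c\iint\Phi^3\Lambda^4|w|^2+(M-C\sqrt M)N^2-CM^{-1}E^2-o(E^2).
\end{equation}

\textit{Second term.} We have $[Z_j^*,\gamma]=-\partial_j\gamma$ and $[Z_j^*,Z_t]=2\partial_j\partial_t\Phi$. Therefore
\begin{align*}
\langle[P_1^*,P_2]w,w\rangle={}&-\iint Z_tw\Big(2\sum_j\partial_j\gamma\,\overline{Z_jw}+\Delta\gamma\,\bar w\Big)\\
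&+\iint\gamma\Big(4\sum_j\partial_j\partial_t\Phi\,Z_j^*w-2\Delta\partial_t\Phi\,w\Big)\bar w .
\end{align*}
In the first integral we use $\|\Phi^{-1/2}Z_tw\|\leq E$ and \eqref{rbounds}. It is bounded by $CEN+o(E^2)$. In the second we use \eqref{w2} and $|Z_j^*w|\lesssim W(|\nabla y|+\Phi\Lambda|y|)$. Its integrand is bounded by $C'W^2(\Phi^2\Lambda^2|\nabla y||y|+\Phi^3\Lambda^3|y|^2)$, so the integral is $o(E^2)$.

\textit{Third term.} It equals $\|P_2w\|^2-\|P_2^*w\|^2$, where $P_2^*w=\bar\gamma Z_t^*w-\partial_t\bar\gamma\,w$. We have $|Z_tw|^2-|Z_t^*w|^2=-2\partial_t\varphi\,\partial_t|w|^2$. After an integration by parts in time, the third term is bounded in modulus by
\[
C\iint\big(|\partial_t^2\varphi|+|\partial_t\gamma||\partial_t\varphi|+|\partial_t\gamma|^2\big)|w|^2+|\partial_t\gamma||Z_tw||w| .
\]
This is $o(E^2)$, since $|\partial_t\varphi|+|\partial_t^2\varphi|\leq C'\Phi^2\Lambda^2$ and $|\partial_t\gamma|\leq C'\Phi^{1/2}$.

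Inserting these bounds in \eqref{comm} and using \eqref{energy}, we find
\[
C\|WP_\gamma y\|^2\geq\big(c-CM^{-1}-o(1)\big)E^2+(M-C\sqrt M)N^2-CEN .
\]
For $M\geq C$ and $s$ large, this proves the case $\iota=0$.
\smallskip

\noindent\textit{\underline{Step 4: The case $\iota=1$.}} We apply the case $\iota=0$ to $\Phi^{-1/2}y$. By \eqref{w2},
\begin{gather*}
|\Phi^{1/2}P_\gamma(\Phi^{-1/2}y)-P_\gamma y|\leq C'\big(\Lambda|\nabla y|+(\Lambda^2+\Phi)|y|\big),\\
|\Phi^{1/2}\partial(\Phi^{-1/2}y)-\partial y|\leq C'\Lambda|y| .
\end{gather*}
As $|\xi|^2\leq C'\Phi$, the resulting errors on both sides of the estimate are $o(E_1(y))$. They are absorbed for large $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{carleman}]
Let $\mathbb L_0$ be the operator \eqref{defL} without its lower order terms, and write $\mathbb L_0Y=\mathbf f=(f_1,\dots,f_m)$. Set $\zeta=y_2-ry_1$. The first two equations become
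\begin{align*}
P_{\beta+r}\,y_1&=f_1-\partial_t\zeta-(\partial_tr)y_1,\\
P_{\beta-r}\,\zeta&=f_2-rf_1+(r^2-\delta)\partial_ty_1-2\nabla r\cdot\nabla y_1-(P_{\beta-r}r)y_1 .
\end{align*}
We apply Lemma \ref{scalar} with $\iota=1$ to the first equation and with $\iota=0$ to the second. A similar shift of weights is used for a constant Jordan block in \cite{FGT,TS}. By Lemma \ref{root},
\begin{align*}
E_1(y_1)+\sqrt M\,N_1(y_1)&\lesssim\|W\mathbf f\|+E_0(\zeta)+o(E_1(y_1)),\\
E_0(\zeta)&\lesssim\|W\mathbf f\|+M^{-1/2}E_1(y_1)+N_1(y_1)+o(E_1(y_1)).
\end{align*}
We now fix $M$ large, in terms of $\beta$, $\delta$ and $b$ only. For large $s$ we obtain $E_1(y_1)+E_0(\zeta)\lesssim\|W\mathbf f\|$. Lemma \ref{scalar} with $\gamma=b$ also gives $E_0(y_j)\lesssim\|W\mathbf f\|$ for $j\geq3$.

Since $y_2=\zeta+ry_1$ and $|\nabla r|\leq\Phi\Lambda$, we conclude that
\[
\|W\Lambda Y\|+\|W\Lambda\nabla Y\|\lesssim\|W\mathbb L_0Y\| .
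\]
As $\Lambda\to\infty$ uniformly, the lower order terms of $\mathbb L$ and the constant are absorbed for large $s$.
\end{proof}

\section{Proof of Lemma \ref{generator}}\label{appM}
We fix $t$ and work with complex-valued functions. We use two classical facts.
\begin{itemize}
\item There is a bounded operator $\mathcal B$ from the mean-zero functions of $L^2$ to $H_0^1$ such that $\dv\mathcal B\phi=\phi$. It satisfies $\|\mathcal B\dv X\|_{L^2}\lesssim\|X\|_{L^2}$ for $X\in H^1$ with $X\cdot n=0$ \cite[Lemma 3.17]{NS}.
\item If $(v,\pi)\in H_0^1\times L^2$, $-\Delta v+\nabla\pi\in L^2$ and $\dv v\in H^1$, then $(v,\pi)\in H^2\times H^1$ \cite[Section IV.6]{Galdi}.
\end{itemize}
Both are elementary on the torus and in dimension one.

Let $\mathcal N=1-\dv(\kappa_\star\nabla\,\cdot)$ with Neumann condition, and let $(\cdot,\cdot)_{\mathcal N}$ be the associated scalar product on $H^1$. We equip $\cH$ with the norm given by $(a,a)_{\mathcal N}+\int\rho_\star|v|^2$. By {\bf(H1)} and G\r{a}rding's inequality, $\mathcal M=c_0-\cA(\rho_\star)$ is coercive on $H_0^1$ for large $c_0$. On $\cD$ we set
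\[
A_0y=\big(\dv(\rho_\star v),\ \rho_\star^{-1}\mathcal Mv+\nabla\mathcal Na\big).
\]
Then $\Re(A_0y,y)_\cH=\langle\mathcal Mv,v\rangle\gtrsim\|v\|_{H^1}^2$.
\smallskip

\noindent\textit{\underline{Step 1: $1+A_0$ is onto.}} Let $(g,f)\in\cH$. We apply the Lax-Milgram lemma on the space $\{v\in H_0^1:\dv(\rho_\star v)\in H^1\}$. It gives $v$ such that, with $a=g-\dv(\rho_\star v)$,
\[
\langle(\rho_\star+\mathcal M)v-\rho_\star f,w\rangle=(a,\dv(\rho_\star w))_{\mathcal N}
\]
for all $w$ in this space. Taking $w=\rho_\star^{-1}\mathcal B\phi$, with $\phi\in H^1$ of mean zero, shows that $\phi\mapsto(a,\phi)_{\mathcal N}$ is continuous for the $L^2$ norm. Hence $a$ lies in the domain of $\mathcal N$, and $\pi=\mathcal Na\in L^2$.

Since $\dv v\in H^1$, the equation for $v$ gives $-\Delta v+\nabla(\rho_\star\pi/\mu_\star)\in L^2$. Thus $v\in H^2$, $\pi\in H^1$ and $a\in H^3$. So $A_0$ is maximal accretive with domain $\cD$.
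\smallskip

\noindent\textit{\underline{Step 2: The resolvent estimate.}} Let $\Re\lambda\geq1$ and $(\lambda+A_0)y=\mathbf g$. Put $\pi=\mathcal Na$ and $K=\|\mathbf g\|_\cH\|y\|_\cH$. The real part and the modulus of the scalar product with $y$ give
\[
\|v\|_{H^1}^2\lesssim K,\qquad|\lambda|\|y\|_\cH^2\lesssim K+\|v\|_{H^1}\|\pi\|_{L^2}.
\]
We test the second component of the equation with $w=\mathcal B(\pi-a)=-\mathcal B\dv(\kappa_\star\nabla a)$. This function satisfies $\|w\|_{L^2}\lesssim\|y\|_\cH$ and $\|w\|_{H^1}\lesssim\|\pi\|_{L^2}+\|y\|_\cH$. We obtain
\[
\|\pi\|_{L^2}^2\lesssim|\lambda|\|y\|_\cH^2+K .
\]
The three inequalities imply $|\lambda|\|y\|_\cH\lesssim\|\mathbf g\|_\cH$. Hence $-A_0$ generates an analytic semigroup.
\smallskip

\noindent\textit{\underline{Step 3: Transposition and perturbation.}} Let $S(a,v)=(-a,v)$. Integration by parts gives $SA_0S\subset A_0^*$. Equality holds because both operators are maximal accretive. The Riesz map $(a,v)\mapsto(\mathcal Na,\rho_\star v)$ from $\cH$ to $\cH'$ sends $\cD$ onto $\cD^\sharp$. The transpose $A_0^\sharp$ of $A_0$ therefore has domain $\cD^\sharp$, and $-A_0^\sharp$ generates an analytic semigroup on $\cH'$.

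By \eqref{defA}, $A-A_0$ is bounded from $\cV$ to $\cH$. Also $|\int\dv(au_\star)\sigma|\lesssim\|a\|_{H^1}\|\sigma\|_{L^2}$, and the term $u_\star\cdot\nabla v$ can be integrated by parts against $z\in H_0^1$. So $A^\sharp-A_0^\sharp$ is bounded from $L^2\times H_0^1$ to $\cH'$. By interpolation, both perturbations have relative bound zero, which proves the lemma.\qed

\end{document}
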